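\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\Ar}{\mathsf A}
\newcommand{\Tbar}{\overline{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}

\title{Ends of Teichm\"uller Space in $L^p$ Extremal Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

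\begin{document}
\maketitle

\begin{abstract}
For each $1\le p\le\infty$, the maps of least $L^p$ mean distortion identify Teichm\"uller space with the quadratic differentials on a base surface, and so compactify it by rays. For $1<p<\infty$ we compute the asymptotics of hyperbolic lengths along Jenkins--Strebel rays by comparison with explicit model solutions. Such a ray converges in Thurston's boundary to the unweighted sum of its core curves, which proves the degeneration conjecture of Martin and Yao. We also show that every ray converges in the compactification based at any other point, and that the compactifications with $p>1$ are pairwise inequivalent as the exponent and the base point vary.
\end{abstract}

\section{Introduction}

This paper describes how hyperbolic surfaces degenerate along the rays of the $L^p$ coordinates on Teichm\"uller space. Martin and Yao \cite{MY1,MY2} recently constructed these coordinates from the solution of Ahlfors' problem of least $L^p$ mean distortion. At $p=1$ they are Wolf's harmonic map coordinates, and at $p=\infty$ they are Teichm\"uller's. The two endpoints behave very differently at infinity. Harmonic rays recover Thurston's compactification \cite{Wolf}. A Jenkins--Strebel Teichm\"uller ray instead forgets the heights of its cylinders \cite{Masur}, and Teichm\"uller's compactification depends on the base point \cite{Ker}.

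Martin and Yao conjecture that every exponent $p>1$ behaves in the second way, so that only the harmonic compactification is Thurston's \cite[\S12.4, Conjecture 12.4]{MY2}. Their evidence is a collar inequality and a rotationally symmetric model problem, and they point out that control of the surface outside the collars is missing. We prove the conjecture, with exact asymptotics, and we then classify all of these compactifications.

\subsection{Fixed data}\label{sec:fixed}

Let $S$ be a closed oriented surface of genus $g\ge2$, with Teichm\"uller space $\cT$. For $Y\in\cT$, write $\sigma_Y$ for the hyperbolic metric and its area measure, $\ell_Y$ for hyperbolic length, and $\Ar=4\pi(g-1)$ for the area. A \emph{curve} is an isotopy class of essential simple closed curves. Let $Q(X)$ be the space of holomorphic quadratic differentials on $X$, and $Q^1(X)$ its unit sphere for the $L^1$ norm. Away from the zero set $Z$ of $q$ there are natural coordinates with $q=(dx+i\,dy)^2$. The vertical and horizontal foliations $\cV(q),\cH(q)\in\MF$ have transverse measures $|dx|$ and $|dy|$.

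A map with pointwise dilatation $k\geq1$ has distortion $\K=\frac12(k+k^{-1})$. For $1\le p<\infty$, let $E_p(X,Y)$ be the infimum of $\|\K\|_{L^p(\sigma_Y)}$ over homeomorphisms $Y\to X$ of finite distortion that respect the markings. We take the following as our starting point.

\begin{thm}[{\cite{MY1}, \cite[Theorem 1.1]{MY2}}]\label{thm:MY}
The infimum $E=E_p(X,Y)$ is attained by a unique map, which is a smooth diffeomorphism. Let $h:X\to Y$ be its inverse, and write $\sigma_Y=\rho_Y|d\zeta|^2$. Then
\begin{equation}\label{eq:Psi}
\Psi_p(X,Y)=E^{1-p}\,\K^{p-1}\rho_Y(h)\,h_z\overline{h_{\bar z}}\,dz^2
\end{equation}
is holomorphic, and $\Psi_p(X,\cdot):\cT\to Q(X)$ is a homeomorphism.
\end{thm}

For $p=\infty$ one sets $\Psi_\infty=\frac12\sinh(2d_\cT(X,Y))\,q$, where $q\in Q^1(X)$ is the initial differential of the Teichm\"uller map. For $q\in Q^1(X)$ and $t>0$, define the \emph{ray}
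\[
R_p(X,q;t)=\Psi_p(X,\cdot)^{-1}(tq).
\]
Adding an endpoint to each ray gives a compactification $\Tbar_{X,p}=\cT\cup Q^1(X)$. A sequence $R_p(X,q_n;t_n)$ converges to $q$ when $t_n\to\infty$ and $q_n\to q$. We identify the boundary with $\PMF$ by $q\mapsto[\cV(q)]$. Wolf's theorem \cite{Wolf} says that, with this identification, $\Tbar_{X,1}$ is Thurston's compactification for every $X$.

For $1<p\le\infty$ we use the constants
\[
r=\frac{2p}{p+1},\qquad s=\frac{2p}{p-1},\qquad \theta=\frac{p-1}{p+1},\qquad I_p=\int_\R\frac{du}{\cosh^\theta u}.
\]
Thus $r$ and $s$ are conjugate exponents, and $\theta=r-1=1/(s-1)$. At $p=\infty$ we have $r=s=2$.

\subsection{Summary of results}

Let $1<p<\infty$. Suppose that $q\in Q^1(X)$ is Jenkins--Strebel, with vertical cylinders of core curves $\gamma_j$, heights $H_j$ and circumferences $c_j$. Main Theorem \ref{thm:JS} says that along $Y_t=R_p(X,q;t)$,
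\[
\ell_{Y_t}(\gamma_j)\sim c_j\Big(\frac{I_p}{H_j}\Big)^{\frac{p+1}{p-1}}(4t)^{-\frac p{p-1}},\qquad
\ell_{Y_t}(\alpha)=\frac{2p}{p-1}\log t\,\sum_j i(\alpha,\gamma_j)+O(1)
\]
for every curve $\alpha$. Hence $Y_t$ converges in Thurston's boundary to $[\sum\gamma_j]$. The harmonic ray in the same direction converges to $[\sum H_j\gamma_j]$.

Main Theorem \ref{thm:class} says that the identity of $\cT$ extends continuously to a map $\Tbar_{X,p}\to\Tbar_{X',p'}$ only if $p=p'=1$ or $(X,p)=(X',p')$. In particular, for $p>1$, a mapping class extends continuously to $\Tbar_{X,p}$ only if it fixes $X$.

The argument has four steps:
\begin{itemize}
\item we show that a length function $\Lambda_p$, intermediate between hyperbolic and extremal length, computes $E_p$ up to an explicit additive constant (\S\ref{sec:length});
\item we find the limit of $\Lambda_p$ along \emph{every} ray (Theorem \ref{thm:limit}), and deduce that every ray converges in $\Tbar_{X',p}$ for every $X'$ (Corollary \ref{cor:rays});
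\item we bound the extremal map by a model solution on each cylinder, and by an interior estimate near the critical graph (\S\ref{sec:model}); and
\item we combine these bounds to prove the two main theorems (\S\ref{sec:JS}, \S\ref{sec:class}).
\end{itemize}

For $p=\infty$ the second step is due to Kerckhoff \cite{Ker} in the Jenkins--Strebel case and to Walsh \cite{Walsh} in general, and we use Walsh's theorem in our proof. The idea of comparing compactifications through two-cylinder differentials is Kerckhoff's. Two features are particular to $1<p<\infty$. First, the extremal map is not affine, so its stretch must be found from a nonlinear equation. Second, that equation loses uniform ellipticity as $t\to\infty$, which it does not do for harmonic maps. Horizontal and vertical distances therefore enter our interior estimate (Lemma \ref{lem:KO}) with different exponents.

\section{Extremal maps along a ray}

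\subsection{Review of extremal length}

We use the following facts about $\Ext_X$, which is continuous and homogeneous of degree two on $\MF$.

\begin{itemize}
\item[(E1)] The map $\cV:Q(X)\to\MF$ is a homeomorphism \cite{HM}. For $q\in Q^1(X)$,
\[
\Ext_X(\cV(q))=\Ext_X(\cH(q))=i(\cV(q),\cH(q))=1,
\]
and no nonzero foliation has zero intersection with both $\cV(q)$ and $\cH(q)$.
\item[(E2)] $\Ext_X(F)=\sup_\alpha i(F,\alpha)^2/\Ext_X(\alpha)$, the supremum being over curves. If $q\in Q^1(X)$ and $\Ext_X(F)=i(F,\cH(q))^2$, then $F$ is a multiple of $\cV(q)$ \cite{GM}.
\item[(E3)] $e^{2d_\cT(X,X')}=\sup_\alpha\Ext_{X'}(\alpha)/\Ext_X(\alpha)$ \cite{Ker}.
\end{itemize}

Let $q\in Q^1(X)$. Write $\cV(q)=\sum V_j$ as the sum of its indecomposable components, that is, its weighted cylinders and the ergodic measures on its minimal components. Put $A_j=i(V_j,\cH(q))$, so that $\sum A_j=1$. The next three facts are from \cite[\S1 and \S3]{Walsh}.

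\begin{itemize}
\item[(W1)] There are disjoint Borel sets $X_j\subset X$ of $|q|$-area $A_j$ such that $\int_c\mathbf 1_{X_j}|dx|\ge i(V_j,\alpha)$ for every loop $c$ representing a curve $\alpha$.
\item[(W2)] Let $X^\delta$ be the Riemann surface of the metric $dx^2+\delta^2dy^2$. Then, as $\delta\to0$,
\[
\delta\Ext_{X^\delta}(\alpha)\longrightarrow\sum_j i(V_j,\alpha)^2/A_j .
\]
\item[(W3)] Suppose $q'\in Q^1(X)$ has $\cV(q')=\sum\xi_jV_j$ with all $\xi_j>0$, and that the ratio $i(V_j,\cH(q'))/(\xi_jA_j)$ is independent of $j$. Then $q'=q$.
\end{itemize}

Let $\xi_j\ge0$. Testing $\Ext_X(\alpha)$ with the metric $\sum\xi_j\mathbf 1_{X_j}|q|^{1/2}$, and then applying (E2), gives
\begin{equation}\label{eq:ExtUpper}
\Ext_X\Big(\sum\xi_jV_j\Big)\le\sum A_j\xi_j^2 .
\end{equation}

\subsection{Local model in a natural coordinate}\label{sec:local}

Let $1<p<\infty$ and $Y=R_p(X,q;t)$. Write $E=E_p(X,Y)$, and define $\lambda>0$ by $\lambda^p=2tE^{p-1}$. We use $h$ to identify $X$ with $Y$. By \eqref{eq:Psi}, on $X\setminus Z$ we have
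\[
\sigma_Y=a^2dx^2+b^2dy^2,\qquad (a^2-b^2)\,\K^{p-1}=2\lambda^p,\qquad k=a/b>1 .
\]
Define $v>0$ by $k=\coth(v/2)$, so that $\K=\coth v$. Then
\begin{equation}\label{eq:ab}
a^2=\lambda^p\tanh^{p-1}v\,(\cosh v+1),\qquad b=a\tanh(v/2),\qquad ab=\lambda^pJ,
\end{equation}
where $J=J(v)=\tanh^{p-1}v\,\sinh v$. The metric has curvature $-1$, which means that $(b_x/a)_x+(a_y/b)_y=ab$. Substituting \eqref{eq:ab} gives the equation of \cite[\S5.1]{MY2}:
\[
(D_1v_x)_x+(D_2v_y)_y=2\lambda^pJ(v),
\]
where
\[
D_1=1+\frac{p-1}{\cosh v\,(\cosh v+1)},\qquad D_2=1+\frac{p-1}{\cosh v\,(\cosh v-1)} .
\]
Both coefficients are decreasing functions of $v$. We may therefore drop the terms $D_1'v_x^2$ and $D_2'v_y^2$ to obtain
\begin{equation}\label{eq:sub}
D_1v_{xx}+D_2v_{yy}\ge2\lambda^pJ(v),\qquad 0<D_1\le\frac{p+1}2,\qquad 0<D_2\le1+\frac{2(p-1)}{v^2}.
\end{equation}

It is convenient to put $\Omega=(k/2)^pJ$. Since $J^{-1}=\frac12(k-k^{-1})\K^{p-1}$, we have
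\begin{equation}\label{eq:Omega}
\Omega^{-1}=(1-k^{-2})(1+k^{-2})^{p-1},\qquad\text{so}\qquad \Omega^{-\frac1{p-1}}\le1+k^{-2}.
\end{equation}
From $a^2=abk$, $b^2=ab/k$ and $abk^p=(2\lambda)^p\Omega$ we get
\begin{equation}\label{eq:weights}
a^{-s}\,d\sigma_Y=(2\lambda)^{-s/2}\,\Omega^{-\frac1{p-1}}\,dx\,dy,\qquad
b^{-r}\,d\sigma_Y=(2\lambda)^{r/2}\,\Omega^{\frac1{p+1}}\,dx\,dy .
\end{equation}

\begin{lem}\label{lem:basic}
We have $2t\le\lambda\le E\le2t+\Ar^{1/p}$ and $\int_Xk^{-2}\,dx\,dy\le\Ar^{1/p}/4t$. For fixed $q$, $\Omega\to1$ in $L^1(dx\,dy)$ as $t\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:ab}, $\lambda^p\,dx\,dy=J^{-1}d\sigma_Y$, and $q$ has unit area. We also have
\[
\K^p-\K^{p-1}\le J^{-1}=\K^{p-1}\sqrt{\K^2-1}\le\K^p ,
\]
and H\"older's inequality gives $\int\K^{p-1}d\sigma_Y\le\Ar^{1/p}E^{p-1}$. Integrating,
\[
E^p-\Ar^{1/p}E^{p-1}\le\lambda^p=2tE^{p-1}\le E^p .
\]
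This proves the first assertion. The second follows in the same way from $k^{-2}J^{-1}\le\frac12\K^{p-1}$.

It follows from \eqref{eq:Omega} that $\Omega\to1$ in measure. Moreover,
\[
\int\Omega\,dx\,dy=\lambda^{-p}\int(k/2)^pd\sigma_Y\le(E/\lambda)^p\longrightarrow1 .
\]
The lemmas of Fatou and Scheff\'e now give convergence in $L^1$.
\end{proof}

\section{Limiting length functions}\label{sec:limit}

\subsection{The length $\Lambda_p$}\label{sec:length}

\begin{defn}
For a Borel function $\rho\ge0$ on $Y$, let $\ell_\rho(\alpha)$ be the infimum of the integral of $\rho$, with respect to hyperbolic arclength, over rectifiable loops representing $\alpha$. For $1<p\le\infty$, set
\[
\Lambda_p(Y,\alpha)=\sup\big\{\ell_\rho(\alpha):\|\rho\|_{L^s(\sigma_Y)}\le1\big\}.
\]
\end{defn}

This is a power of Fuglede's $s$-modulus \cite{Fug} of the family $\alpha$. Note that $\Lambda_\infty(Y,\cdot)^2=\Ext_Y$.

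Lower bounds for $\Lambda_p$ come from choosing $\rho$. Upper bounds come from annuli. Suppose that an open annulus in $Y$ is foliated by loops representing $\alpha$, which are the level sets of a locally Lipschitz function $\phi$ with range $(0,1)$. Extend $d\phi$ by zero. The coarea formula gives $\ell_\rho(\alpha)\le\int\rho\,|d\phi|\,d\sigma_Y$, so
\begin{equation}\label{eq:annulus}
\Lambda_p(Y,\alpha)\le\|d\phi\|_{L^r(\sigma_Y)} .
\end{equation}

\begin{prop}\label{prop:twosided}
Let $1<p\le\infty$ and $Y=R_p(X,q;t)$. For every curve $\alpha$,
\[
\big(4t-\Ar^{1/p}\big)\,i(\cV(q),\alpha)^2\le\Lambda_p(Y,\alpha)^2\le\big(4t+2\Ar^{1/p}\big)\Ext_X(\alpha).
\]
\end{prop}

\begin{proof}
Let $p<\infty$. For the upper bound, let $\|\rho\|_s\le1$. The conformal metric $\rho a|q|^{1/2}$ on $X$ gives $\alpha$ length at least $\ell_\rho(\alpha)$. Since $\frac2s+\frac1p=1$, its area is
\[
\int\rho^2k\,d\sigma_Y\le\|k\|_{L^p(\sigma_Y)}\le2E .
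\]
Hence $\Lambda_p^2\le2E\Ext_X$, and we apply Lemma \ref{lem:basic}. (This use of H\"older's inequality is the one behind the duality in \cite[\S1.3]{MY2}.)

For the lower bound take $\rho=1/a$, so that $\ell_\rho(\alpha)\ge i(\cV(q),\alpha)$. By \eqref{eq:weights}, \eqref{eq:Omega} and Lemma \ref{lem:basic},
\[
\|\rho\|_s^2\le\frac1{2\lambda}\Big(1+\frac{\Ar^{1/p}}{4t}\Big)^{2/s}\le\frac1{4t}\Big(1+\frac{\Ar^{1/p}}{4t}\Big).
\]
The bound follows because $(1+u)^{-1}\ge1-u$ for $u\geq0$.

For $p=\infty$ the dilatation $k$ is constant and $4t=k-k^{-1}$. The proposition then follows from the classical inequalities $k\,i(\cV(q),\alpha)^2\le\Ext_Y(\alpha)\le k\Ext_X(\alpha)$.
\end{proof}

\begin{rem}
For $1<p<\infty$ and $X\neq Y$, the proof together with (E2) shows that
\[
0\le2E_p(X,Y)-\sup_\alpha\frac{\Lambda_p(Y,\alpha)^2}{\Ext_X(\alpha)}\le3\Ar^{1/p}.
\]
This is the $L^p$ counterpart of Kerckhoff's formula (E3) and of Minsky's estimate for the energy of harmonic maps \cite{Minsky}.
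\end{rem}

\subsection{The limit along a ray}

\begin{thm}\label{thm:limit}
Let $1<p\le\infty$, $q\in Q^1(X)$ and $Y_t=R_p(X,q;t)$. For every curve $\alpha$,
\[
\lim_{t\to\infty}\frac{\Lambda_p(Y_t,\alpha)}{\sqrt{4t}}=\Big(\sum_j\frac{i(V_j,\alpha)^r}{A_j^{\,r-1}}\Big)^{1/r}.
\]
\end{thm}

\begin{proof}
The case $p=\infty$ is (W2), so let $p<\infty$. By Lemma \ref{lem:basic} we may replace $4t$ by $2\lambda$. Put $i_j=i(V_j,\alpha)$ and $f=\sum(i_j/A_j)\mathbf 1_{X_j}$. The asserted limit is $\|f\|_{L^r(dx\,dy)}$.

\smallskip\noindent\emph{Lower bound.} Given $\xi_j\ge0$, take $\rho=a^{-1}\sum\xi_j\mathbf 1_{X_j}$. By (W1), $\ell_\rho(\alpha)\ge\sum\xi_ji_j$. By \eqref{eq:weights} and bounded convergence,
\[
(2\lambda)^{s/2}\|\rho\|_s^s\longrightarrow\sum A_j\xi_j^s .
\]
The maximum of $\sum\xi_ji_j$ subject to $\sum A_j\xi_j^s=1$ is $\|f\|_r$.

\smallskip\noindent\emph{Upper bound.} Fix $\delta>0$. Take the annulus of largest modulus for $\alpha$ on $X^\delta$, and let $\phi$ be its height function, normalized to have range $(0,1)$. The Dirichlet integral of $\phi$ on $X^\delta$ is $\Ext_{X^\delta}(\alpha)$, so
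\[
\int(\delta^2\phi_x^2+\phi_y^2)\,dx\,dy=\delta\Ext_{X^\delta}(\alpha).
\]
Integrating (W1) over the level sets of $\phi$ gives $\int_{X_j}|\phi_y|\,dx\,dy\ge i_j$. Hence $\int f|\phi_y|\,dx\,dy\ge\|f\|_2^2$, and
\begin{equation}\label{eq:strong}
\big\||\phi_y|-f\big\|_2^2\le\delta\Ext_{X^\delta}(\alpha)-\|f\|_2^2 .
\end{equation}
By (W2), the right side tends to $0$ with $\delta$.

Now use the same function $\phi$ on $Y_t$. By \eqref{eq:annulus} and \eqref{eq:weights},
\[
(2\lambda)^{-r/2}\Lambda_p(Y_t,\alpha)^r\le\int\big(\phi_y^2+k^{-2}\phi_x^2\big)^{r/2}\,\Omega^{\frac1{p+1}}\,dx\,dy .
\]
Let $t\to\infty$ and apply Lemma \ref{lem:basic}. The first factor converges to $|\phi_y|^r$ in $L^{2/r}$ by dominated convergence, and the second converges to $1$ in $L^{p+1}$. These exponents are conjugate, so the integral converges to $\|\phi_y\|_r^r$. Finally let $\delta\to0$. Since $r<2$, \eqref{eq:strong} gives $\|\phi_y\|_r\to\|f\|_r$.
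\end{proof}

\subsection{Recovering the direction from the limit}

The limit of $\Lambda_p$ makes no reference to a base point. The next proposition turns it into a point of each boundary.

\begin{prop}\label{prop:recognize}
Let $1<p\le\infty$. Let $G_1,\dots,G_m$ be the indecomposable components of a measured foliation, let $w_j>0$, and put
\[
\cE(F)=\Big(\sum_j i(G_j,F)^r/w_j^{\,r-1}\Big)^{1/r}.
\]
Suppose that $N_n\to\infty$ and that $\Lambda_p(Y_n,\alpha)/N_n\to\cE(\alpha)$ for every curve $\alpha$. Then for each $X\in\cT$ there is exactly one $q\in Q^1(X)$ such that
\begin{equation}\label{eq:modular}
\cV(q)=\sum\xi_jG_j,\qquad \xi_j>0,\qquad\frac{i(G_j,\cH(q))}{w_j\,\xi_j^{\,s-1}}\ \text{ is independent of }j,
\end{equation}
and $Y_n\to q$ in $\Tbar_{X,p}$.
\end{prop}

\begin{proof}
Write $Y_n=R_p(X,q_n;t_n)$. By Proposition \ref{prop:twosided}, $t_n\to\infty$. Consider any subsequence along which $q_n\to q$ and $\sqrt{4t_n}/N_n\to\tau\in[0,\infty]$. Proposition \ref{prop:twosided} shows that $0<\tau<\infty$ and that
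\begin{equation}\label{eq:sandwich}
\tau\,i(\cV(q),F)\le\cE(F)\le\tau\Ext_X(F)^{1/2}
\end{equation}
for all curves $F$. By continuity and homogeneity, \eqref{eq:sandwich} holds on $\MF$. Taking $F=\cH(q)$ gives $\cE(\cH(q))=\tau$.

For $\xi_j\ge0$ with $\sum w_j\xi_j^s=1$, put $G_\xi=\sum\xi_jG_j$. H\"older's inequality gives $i(G_\xi,F)\le\cE(F)$, so $\Ext_X(G_\xi)\le\tau^2$ by \eqref{eq:sandwich} and (E2). Choose $\xi$ so that $w_j\xi_j^{s-1}$ is proportional to $i(G_j,\cH(q))$. This is the case of equality in H\"older's inequality for $F=\cH(q)$, so $i(G_\xi,\cH(q))=\tau$. By (E2), $G_\xi=\tau\cV(q)$. In particular $i(G_j,\cV(q))=0$ for each $j$. By (E1), $i(G_j,\cH(q))>0$, and therefore $\xi_j>0$. After rescaling $\xi$, this is \eqref{eq:modular}.

It remains to show that \eqref{eq:modular} has at most one solution. For $p=\infty$ this is (W3). Let $p<\infty$, so that $s>2$, and let $q,q'$ be two solutions. Write $\cV(q)=\sum V_j$ and $\cV(q')=\sum\eta_jV_j$. By \eqref{eq:modular}, the areas of the components satisfy $A_j'=CA_j\eta_j^s$ for some constant $C$. Let $\langle\cdot\rangle$ denote the mean with weights $A_j$, so that $C=1/\langle\eta^s\rangle$. Applying \eqref{eq:ExtUpper} to $q$ and then to $q'$ gives
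\[
1=\Ext_X(\cV(q'))\le\langle\eta^2\rangle,\qquad
1=\Ext_X(\cV(q))\le\sum A_j'\eta_j^{-2}=\frac{\langle\eta^{s-2}\rangle}{\langle\eta^s\rangle}.
\]
Thus $\langle\eta^s\rangle\le\langle\eta^{s-2}\rangle\langle\eta^2\rangle$. Both $\eta^{s-2}$ and $\eta^2$ are strictly increasing in $\eta$, so Chebyshev's sum inequality forces $\eta$ to be constant. By (E1), $q=q'$.
\end{proof}

Combining Theorem \ref{thm:limit} with Proposition \ref{prop:recognize} gives the following.

\begin{cor}\label{cor:rays}
Let $1<p<\infty$ and $X,X'\in\cT$. Every ray $R_p(X,q;\cdot)$ converges in $\Tbar_{X',p}$. Its limit is the unique $q'\in Q^1(X')$ such that $\cV(q')=\sum\xi_jV_j$, with all $\xi_j>0$ and with $i(V_j,\cH(q'))$ proportional to $A_j\,\xi_j^{(p+1)/(p-1)}$.
\end{cor}

\subsection{Collars}

Let $\gamma_j$ be disjoint simple closed geodesics on $Y$, of lengths $\ell_j$. By the collar lemma \cite[Ch.~4]{Buser}, they have disjoint collars $C_j$, with metrics
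\[
du^2+\ell_j^2\cosh^2u\,d\vartheta^2,\qquad \vartheta\in\R/\mathbb Z,\qquad |u|\le u_j=\operatorname{arcsinh}\frac1{\sinh(\ell_j/2)} .
\]
Every loop representing $\alpha$ crosses $C_j$ at least $i_j=i(\alpha,\gamma_j)$ times. Put
\[
B(Y,\alpha)=\sum_j i_j^{\,r}\,\ell_j^{-\theta}\int_{-u_j}^{u_j}\frac{du}{\cosh^\theta u}.
\]
Following \cite[Proposition 1.5]{MY2}, we use a test function supported in the collars, namely $\rho=\big(i_j/(\ell_j\cosh u)\big)^\theta$ on $C_j$. Since $s\theta=r$, we have $\|\rho\|_s^s=B$ and $\ell_\rho(\alpha)\ge B$. Therefore
\begin{equation}\label{eq:collar}
\Lambda_p(Y,\alpha)^r\ge B(Y,\alpha).
\end{equation}
The integrals in $B$ tend to $I_p$ as $\ell_j\to0$.

\section{A family of model solutions}\label{sec:model}

In this section $1<p<\infty$, and we use the notation of \S\ref{sec:local}. By \eqref{eq:ab}, upper bounds for $v$ give upper bounds for hyperbolic lengths. The collar lemma and \eqref{eq:collar} will supply the matching lower bounds, so we only need to bound $v$ from above.

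\subsection{An interior estimate}

The following is an anisotropic version of the estimate of Keller and Osserman \cite{Keller,Oss}.

\begin{lem}\label{lem:KO}
There is a constant $C=C(p)$ with the following property. Suppose that a rectangle $\{|x|\le L_1,\ |y|\le L_2\}$ is immersed in $X\setminus Z$ by a natural coordinate, and that $\lambda^pL_2^2\ge1$. Then, at its centre,
\[
v\le C\Big[(\lambda^pL_1^2)^{-\frac1{p-1}}+(\lambda^pL_2^2)^{-\frac1{p+1}}\Big].
\]
\end{lem}

\begin{proof}
Put $\chi=(1-x^2/L_1^2)(1-y^2/L_2^2)$ and $N=2/(p-1)$. The function $v\chi^N$ attains its maximum $M$ at an interior point. At that point $v$ touches $M\chi^{-N}$ from below, so
\[
v_{xx}\le Cv\chi^{-2}L_1^{-2},\qquad v_{yy}\le Cv\chi^{-2}L_2^{-2}.
\]
The ratio $J(v)/v^p$ tends to $1$ as $v\to0$ and to $\infty$ as $v\to\infty$, so it has a positive lower bound. Thus \eqref{eq:sub} gives
\[
\lambda^p\chi^2v^p\le C\Big(\frac v{L_1^2}+\frac v{L_2^2}+\frac1{vL_2^2}\Big).
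\]
We have $M^{p-1}=\chi^2v^{p-1}$ and $M^{p+1}\le\chi^2v^{p+1}$. According to which term on the right is largest, $M$ is at most a constant times one of
\[
(\lambda^pL_1^2)^{-\frac1{p-1}},\qquad(\lambda^pL_2^2)^{-\frac1{p-1}},\qquad(\lambda^pL_2^2)^{-\frac1{p+1}} .
\]
The second quantity is at most the third, and $v\le M$ at the centre.
\end{proof}

From now on $q$ is a fixed Jenkins--Strebel differential, $t$ is large, and constants may depend on $p$ and $q$. Set
\[
\eps=\lambda^{-\frac p{p+1}},\qquad\text{so that}\qquad\lambda^p=\eps^{-(p+1)} .
\]
The vertical critical graph $\Gamma$ cuts $X$ into cylinders $\{|x|<H_j/2,\ y\in\R/c_j\mathbb Z\}$. Through the midpoint of each edge of $\Gamma$, draw the horizontal segment that extends a distance $2\eps$ to either side. We call these segments \emph{rungs}.

\begin{cor}\label{cor:rough}
On the rungs, and on the subcylinders $\{|x|\le H_j/2-\eps\}$, we have
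\[
v\le C\eps,\qquad a\le C/\eps,\qquad b\le C .
\]
\end{cor}

\begin{proof}
On the rungs, apply Lemma \ref{lem:KO} with $L_1=L_2$ a small constant. On the subcylinders, apply it with $L_1=\eps/2$ and $L_2=1$; the rectangle is allowed to wrap around the cylinder. In both cases $v\le C\eps$. Then \eqref{eq:ab} gives $a^2\le C\lambda^p\eps^{p-1}=C\eps^{-2}$ and $b\le av/2\le C$.
\end{proof}

\subsection{The model solution on a cylinder}

For small $v$ independent of $y$, the curvature equation reduces to an equation of the form
\begin{equation}\label{eq:ODE}
\tfrac{p+1}2\,W''=\kappa W^p .
\end{equation}
Given $\kappa,R>0$, we write down its solution on $(-R,R)$ that is infinite at both ends. Put
\[
a_0=\frac{I_p}{2R},\qquad W_0=\Big(\frac{a_0^2}\kappa\Big)^{\frac1{p-1}},
\]
and define $x$ and $W$ in terms of a parameter $u\in\R$ by
\begin{equation}\label{eq:model}
x=\frac1{a_0}\int_0^u\frac{du'}{\cosh^\theta u'},\qquad W=W_0\cosh^{\frac2{p+1}}u .
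\end{equation}
Then $du/dx=a_0\cosh^\theta u$ and $W'=\frac2{p+1}W_0a_0\sinh u$. Differentiating once more gives \eqref{eq:ODE}. Note also that
\begin{equation}\label{eq:dudx}
\kappa W^{p-1}=(du/dx)^2 .
\end{equation}
Geometrically, $u$ is the distance from the core of a hyperbolic collar. This is a limiting form of the collar--cylinder model of \cite[\S9]{MY2}.

\subsection{Comparison with the model}

\begin{prop}\label{prop:cylinder}
In the $j$-th cylinder, the core $\{x=0\}$ has hyperbolic length at most
\[
(1+o(1))\,c_j\Big(\frac{I_p}{H_j}\Big)^{\frac{p+1}{p-1}}(4t)^{-\frac p{p-1}} .
\]
Each horizontal segment $\{|x|\le H_j/2-2\eps\}$ has hyperbolic length at most $\frac{2p}{p-1}\log t+C$.
\end{prop}

\begin{proof}
Put $R=H_j/2-\eps$. On $\{|x|\le R\}$ we have $v\le C\eps$, and $J(v)=v^p(1+O(v^2))$. Hence $2\lambda^pJ(v)\ge\kappa v^p$ there, where $\kappa=2\lambda^p(1-C'\eps^2)$ for a suitable constant $C'$. Let $W$ be the model solution \eqref{eq:model} for these values of $\kappa$ and $R$.

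\smallskip\noindent\textsc{Claim:} $v\le W$ on $\{|x|<R\}$.

The ratio $v/W$ tends to $0$ at both ends, so it attains its maximum $M$ at an interior point. At that point $v_{xx}\le MW''$ and $v_{yy}\le0$. Since $W''>0$, \eqref{eq:sub} and \eqref{eq:ODE} give
\[
\kappa M^pW^p=\kappa v^p\le D_1v_{xx}\le\tfrac{p+1}2MW''=\kappa MW^p .
\]
Hence $M\le1$, which proves the claim.

\smallskip
By \eqref{eq:ab}, the claim and \eqref{eq:dudx},
\[
a^2\le2\lambda^pv^{p-1}(1+C\eps^2)\le(1+C\eps^2)\,(du/dx)^2 .
\]
On the core this gives $b\le av/2\le(1+o(1))\,a_0W_0/2$. Moreover,
\[
\frac{a_0W_0}2\sim\Big(\frac{I_p}{H_j}\Big)^{\frac{p+1}{p-1}}(2\lambda)^{-\frac p{p-1}},\qquad 2\lambda\sim4t .
\]
This is the first assertion.

The horizontal segment is $\{|x|\le R-\eps\}$. It has length at most $2u_\eps(1+C\eps^2)$, where $u_\eps$ is defined by
\[
\int_{u_\eps}^\infty\frac{du}{\cosh^\theta u}=a_0\eps .
\]
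The integral is comparable to $e^{-\theta u_\eps}$, so
\[
u_\eps=\theta^{-1}\log(1/\eps)+O(1)=\tfrac p{p-1}\log t+O(1).
\]
Since $\eps^2\log t$ is bounded, the second assertion follows.
\end{proof}

\section{Degeneration along a ray}\label{sec:JS}

\begin{mainthm}\label{thm:JS}
Let $1<p<\infty$. Let $q\in Q^1(X)$ be Jenkins--Strebel, with core curves $\gamma_j$, heights $H_j$ and circumferences $c_j$, and put $Y_t=R_p(X,q;t)$. As $t\to\infty$:
\begin{itemize}
\item[(a)] $\displaystyle\ell_{Y_t}(\gamma_j)\sim c_j\big(I_p/H_j\big)^{\frac{p+1}{p-1}}(4t)^{-\frac p{p-1}}$;
\item[(b)] for every curve $\alpha$, $\ \displaystyle\ell_{Y_t}(\alpha)=\frac{2p}{p-1}\log t\,\sum_j i(\alpha,\gamma_j)+O_\alpha(1)$;
\item[(c)] the lengths of all curves other than the $\gamma_j$ have a common positive lower bound.
\end{itemize}
In particular, $Y_t$ converges in Thurston's compactification to $[\sum_j\gamma_j]$.
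\end{mainthm}

\begin{proof}
(a) The upper bound is in Proposition \ref{prop:cylinder}. In particular $\ell_j=\ell_{Y_t}(\gamma_j)\to0$.

For the lower bound, choose a curve $\alpha$ with $i_j=i(\alpha,\gamma_j)>0$ that is disjoint from the other cores. The components of $\cV(q)$ are $V_j=H_j\gamma_j$, with $A_j=c_jH_j$. So \eqref{eq:collar} and Theorem \ref{thm:limit} give
\[
(I_p-o(1))\,i_j^{\,r}\,\ell_j^{-\theta}\le\Lambda_p(Y_t,\alpha)^r=(1+o(1))\,(4t)^{r/2}\,i_j^{\,r}\,H_j\,c_j^{-\theta}.
\]
Solving for $\ell_j$, and using $r/2\theta=p/(p-1)$, gives the lower bound.

\smallskip
(b) By (a), the collar of $\gamma_j$ has width $2u_j=\frac{2p}{p-1}\log t+O(1)$. This gives the lower bound.

For the upper bound, let $U$ be the complement of the subcylinders $\{|x|<H_j/2-2\eps\}$. It is a regular neighbourhood of $\Gamma$, and the rungs cut it into discs, one around each zero of $q$. Represent $\alpha$ by a loop that crosses the $j$-th subcylinder $i(\alpha,\gamma_j)$ times, horizontally, and otherwise lies in $U$. Push the parts lying in $U$ across the discs, so that they run along $\partial U$ and the rungs. The configurations for different small $\eps$ are isotopic. Hence the number of rungs used, and the flat length travelled along $\partial U$, are bounded independently of $t$.

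By Corollary \ref{cor:rough}, each rung has hyperbolic length at most $4\eps\cdot C/\eps$. The boundary $\partial U$ is vertical and $b\le C$ on it. So the parts in $U$ have bounded total length. By Proposition \ref{prop:cylinder}, each crossing has length at most $\frac{2p}{p-1}\log t+C$.

\smallskip
(c) Choose finitely many curves, disjoint from the $\gamma_j$, that fill every component of $S\setminus\bigcup\gamma_j$ other than the pairs of pants. By (b), these curves and the $\gamma_j$ have bounded length. Every curve other than the $\gamma_j$ crosses one of them, so the collar lemma bounds its length from below.

\smallskip
The final assertion follows on dividing (b) by $\log t$.
\end{proof}

Masur's other convergence theorem for Teichm\"uller rays \cite{Masur} also holds for these rays. We call a foliation $F$ \emph{uniquely ergodic} if only its multiples have zero intersection with it.

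\begin{prop}
Let $1<p<\infty$ and $q\in Q^1(X)$. Every accumulation point $[F]$ of $R_p(X,q;\cdot)$ in Thurston's boundary satisfies $i(F,\cV(q))=0$. If $\cV(q)$ is uniquely ergodic, the ray converges to $[\cV(q)]$.
\end{prop}

\begin{proof}
The hyperbolic length of a measured foliation is at most the total length of the leaves in any realization. Since $b<a$,
\[
\ell_{Y_t}(\cV(q))\le\int b\,dx\,dy\le\Big(\int ab\,dx\,dy\Big)^{1/2}=\Ar^{1/2}.
\]
If $Y_{t_n}\to[F]$, there are $\delta_n\to0$ with $\delta_n\ell_{Y_{t_n}}\to i(F,\cdot)$ on $\MF$. Evaluating at $\cV(q)$ gives $i(F,\cV(q))=0$. The second assertion follows by compactness.
\end{proof}

\section{Comparison of the compactifications}\label{sec:class}

\subsection{Pinching sequences}

We test the compactifications on sequences that are defined without reference to $X$ or $p$. Fix disjoint distinct curves $\gamma_1,\dots,\gamma_m$, numbers $\mu_j>0$, and Fenchel--Nielsen coordinates for a pants decomposition containing the $\gamma_j$. Twists are measured as fractions of the circumference. Let $Y_n$ have $\ell_{Y_n}(\gamma_j)=\mu_j/n$, with all other coordinates fixed.

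\begin{lem}\label{lem:pinch}
The sequence $Y_n$ converges in $\Tbar_{X,1}$ to $[\sum\gamma_j]$. For $1<p\le\infty$, it converges in $\Tbar_{X,p}$ to the unique Jenkins--Strebel differential in $Q^1(X)$ with core curves $\gamma_j$ for which $c_jH_j^{1-s}$ is proportional to $\mu_j$.
\end{lem}

\begin{proof}
The complements of the collars $C_j$ converge to the complement of a union of cusp neighbourhoods in a noded surface (see \cite[Ch.~3--4]{Buser}). So there are homeomorphisms $Y_1\to Y_n$, respecting the markings, that are uniformly bi-Lipschitz outside the collars and that carry each $C_j$ to $C_j$ preserving $\vartheta$.

Represent $\alpha$ on $Y_1$ by a simple loop that meets $C_j$ in $i_j=i(\alpha,\gamma_j)$ segments of the form $\{\vartheta=\text{const}\}$. Transporting this loop to $Y_n$ and using the collar lemma, we get $\ell_{Y_n}(\alpha)=2\log n\sum i_j+O(1)$. With Wolf's theorem, this proves the first assertion.

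Next, thicken the loop to an annulus with a Lipschitz height function $\phi$. Do this so that, when $i_j>0$, the $i_j$ strands in $C_j$ widen to equal sectors that fill $C_j$, with $d\phi=\pm i_j\,d\vartheta$ on each. Transport $\phi$ to $Y_n$. Outside the collars $|d\phi|$ is uniformly bounded, and on $C_j$ it equals $i_j/(\ell_j\cosh u)$. Therefore $\|d\phi\|_r^r=B(Y_n,\alpha)+O(1)$. By \eqref{eq:annulus} and \eqref{eq:collar},
\[
\frac{\Lambda_p(Y_n,\alpha)^r}{I_p\,n^\theta}\longrightarrow\sum_j\frac{i(\gamma_j,\alpha)^r}{\mu_j^{\,r-1}} .
\]
Now apply Proposition \ref{prop:recognize} with $G_j=\gamma_j$ and $w_j=\mu_j$. In \eqref{eq:modular} we have $\xi_j=H_j$ and $i(\gamma_j,\cH(q))=c_j$.
\end{proof}

\subsection{Main Theorem}

\begin{mainthm}\label{thm:class}
Let $X,X'\in\cT$ and $p,p'\in[1,\infty]$. The identity of $\cT$ extends to a continuous map $\Tbar_{X,p}\to\Tbar_{X',p'}$ if and only if $p=p'=1$ or $(X,p)=(X',p')$.
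\end{mainthm}

\begin{proof}
Sufficiency is Wolf's theorem. Suppose conversely that the extension exists. By Lemma \ref{lem:pinch} with $m=1$, a sequence pinching a single curve $\gamma$ converges to $[\gamma]$ in both compactifications. Curves are dense in $\PMF$, so the extension is the identity on $\PMF$. Every pinching sequence therefore has the same limit in both.

Fix disjoint distinct curves $\gamma_1,\gamma_2$. For $\nu\ge0$, let $q_\nu\in Q^1(X)$ have $[\cV(q_\nu)]=[\nu\gamma_1+\gamma_2]$, and put
\[
c_j(\nu)=i(\gamma_j,\cH(q_\nu)),\qquad P_X(\nu)=c_1(\nu)/c_2(\nu).
\]
By (E1), these functions are continuous and positive on $[0,\infty)$. For $p>1$ and $\nu>0$, Lemma \ref{lem:pinch} says that a pinching sequence converges to $[\nu\gamma_1+\gamma_2]$ in $\Tbar_{X,p}$ exactly when
\begin{equation}\label{eq:ratio}
\mu_1/\mu_2=P_X(\nu)\,\nu^{1-s}.
\end{equation}
Thus every $\nu>0$ occurs when $p>1$, whereas only $\nu=1$ occurs when $p=1$. So $p=1$ if and only if $p'=1$.

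Assume now that $p,p'>1$, and write $s'$ for the exponent associated with $p'$. By \eqref{eq:ratio},
\[
P_X(\nu)\,\nu^{1-s}=P_{X'}(\nu)\,\nu^{1-s'}\qquad\text{for all }\nu>0 .
\]
Letting $\nu\to0$ shows that $s=s'$. Hence $p=p'$ and $P_X=P_{X'}$.

It remains to show that $X=X'$. Put $e_X(\nu)=\Ext_X(\nu\gamma_1+\gamma_2)^{1/2}$. By (E1) and (E2),
\[
e_X(\tilde\nu)\ge c_1(\nu)\,\tilde\nu+c_2(\nu),\qquad\text{with equality at }\tilde\nu=\nu .
\]
So $e_X$ is convex with a continuous subgradient $c_1$. It is therefore differentiable, and
\[
(\log e_X)'=\frac{c_1}{c_1\nu+c_2}=\frac{P_X}{\nu P_X+1}.
\]
Since $P_X=P_{X'}$, the ratio $e_X/e_{X'}$ is constant. Letting $\nu\to0$ and $\nu\to\infty$, we see that $\Ext_X/\Ext_{X'}$ takes the same value on $\gamma_1$ and $\gamma_2$.

The pair $\gamma_1,\gamma_2$ was arbitrary, and the curve graph of $S$ is connected. So $\Ext_X=C\Ext_{X'}$ on all curves, for one constant $C$. By (E2), $C=1/C$, so $C=1$. By (E3), $X=X'$.
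\end{proof}

\begin{cor}
Let $1<p\le\infty$. Then $\Tbar_{X,p}$ is not Thurston's compactification. A mapping class extends continuously to $\Tbar_{X,p}$ if and only if it fixes $X$.
\end{cor}

\begin{proof}
The first assertion is the case $p'=1$ of Main Theorem \ref{thm:class}. The construction of $\Psi_p$ is natural, so a mapping class $\varphi$ extends to a homeomorphism $\Tbar_{X,p}\to\Tbar_{\varphi X,p}$. Hence $\varphi$ extends to a continuous self-map of $\Tbar_{X,p}$ exactly when the identity extends to a continuous map $\Tbar_{\varphi X,p}\to\Tbar_{X,p}$. By Main Theorem \ref{thm:class}, this happens exactly when $\varphi X=X$.
\end{proof}

\begin{rem}
Theorem \ref{thm:limit} and Corollary \ref{cor:rays} apply to every direction $q$. In Thurston's boundary, however, we have identified the limit only for Jenkins--Strebel and uniquely ergodic directions. For other directions we show only that the accumulation points have zero intersection with $\cV(q)$. We do not know whether such rays can fail to converge there, as Teichm\"uller rays can \cite{Len}.
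\end{rem}

\end{document}
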